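\documentclass{amsart}
\usepackage{amssymb,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\IW}{\mathrm{IW}}

\begin{document}
\title[A matrix geometric RSK correspondence]{A geometric RSK correspondence for positive definite matrices\\ and a characterization of inverse Wishart laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirillov's geometric RSK correspondence sends independent inverse gamma variables to a Whittaker measure, and thereby solves the log-gamma polymer. Arista, Bisi and O'Connell, \cite{ABO}, extended the polymer and the Whittaker measure to positive definite matrices, but linked them by Markov intertwinings and not by a bijection. We prove two results. (i) The geometric RSK correspondence extends to a volume preserving bijection on arrays of positive definite matrices, for any matrix size and any Young diagram. It sends inverse Wishart weights to the matrix Whittaker measure. (ii) Among independent weights with positive continuous densities, an explicit inverse Wishart family is the only one for which the two output patterns are conditionally independent given their shape.
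\end{abstract}
\maketitle

\section{{\bf INTRODUCTION}}

Fix $d\ge1$. Let $\Omega$ be the cone of real symmetric positive definite $d\times d$ matrices, and write $|x|=\det x$. The measure $\mu(\mathrm dx)=|x|^{-(d+1)/2}\mathrm dx$ on $\Omega$ is invariant under $x\mapsto x^{-1}$ and under $x\mapsto gxg^T$, $g\in GL_d(\mathbb R)$. All densities below refer to $\mu$ or to its powers. For $\theta>\frac{d-1}2$ and $c>0$, the inverse Wishart law $\IW(\theta,c)$ has the density
$$
\frac{c^{d\theta}}{\Gamma_d(\theta)}\,|x|^{-\theta}e^{-c\tr x^{-1}},
$$
where $\Gamma_d$ is the multivariate gamma function. For $d=1$ it is an inverse gamma law.

Given weights $w_{ij}\in\Omega$, $i,j\ge1$, the polymer partition functions are defined by $Z_{11}=w_{11}$ and
\begin{equation}\label{pol}
Z_{ij}=(Z_{i-1,j}+Z_{i,j-1})^{1/2}\,w_{ij}\,(Z_{i-1,j}+Z_{i,j-1})^{1/2},\qquad (i,j)\neq(1,1).
\end{equation}
Throughout, array entries with an index equal to $0$ are zero.

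\medskip
For $d=1$ and inverse gamma weights, \eqref{pol} is the log-gamma polymer of Sepp\"al\"ainen, \cite{Sep}. Corwin, O'Connell, Sepp\"al\"ainen and Zygouras, \cite{COSZ}, found the law of $Z_{mn}$ using the geometric Robinson--Schensted--Knuth (RSK) correspondence of \cite{Kir,NY}. This is a bijection between arrays of positive numbers which has $Z_{mn}$ among its output entries. The mechanism was isolated in \cite{OSZ}. The bijection preserves the product of the measures $\mu$, records the row and column products of the weights, and turns $\sum 1/w_{ij}$ into a nearest neighbour energy.

\medskip
Let now $d$ be arbitrary. O'Connell, \cite{OC}, introduced Whittaker functions of $n$ matrix arguments,
\begin{equation}\label{whit}
\Psi_\alpha(x^n)=\int\prod_{k=1}^n\left(\frac{|x^k|}{|x^{k-1}|}\right)^{-\alpha_k}
\prod_{1\le j\le k<n}e^{-\tr[x^{k+1}_{j+1}(x^k_j)^{-1}]-\tr[x^k_j(x^{k+1}_j)^{-1}]}\,\mu(\mathrm dx^k_j).
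\end{equation}
Here $x^k=(x^k_1,\dots,x^k_k)\in\Omega^k$, $|x^k|=\prod_j|x^k_j|$ and $|x^0|=1$. Arista, Bisi and O'Connell, \cite{ABO}, considered \eqref{pol} with independent $\IW(\alpha_i+\beta_j,1)$ weights. They identified the law of $Z_{nn}$ with the first marginal of the matrix Whittaker measure, whose density is
\begin{equation}\label{wm}
\prod_{i,j=1}^n\Gamma_d(\alpha_i+\beta_j)^{-1}\;e^{-\tr x_n^{-1}}\,\Psi_\alpha(x)\Psi_\beta(x),\qquad x\in\Omega^n.
\end{equation}
Their argument uses a Markov process on triangular arrays, driven by more randomness than the weights of the polymer.

This leaves the question whether there is a matrix geometric RSK correspondence, which would produce all of \eqref{wm} from the weights alone. The scalar correspondence is composed of moves $x\mapsto ab/x$. Their known non-commutative version is $x\mapsto ax^{-1}b$, see \cite{GR}, and it does not preserve $\Omega$.

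\medskip
We answer the question using the geometric mean $a\#b$. It is the unique $g\in\Omega$ with $ga^{-1}g=b$, namely $g=a^{1/2}(a^{-1/2}ba^{-1/2})^{1/2}a^{1/2}$, see \cite[Chapter 4]{Bha}. Put
$$
R_{a,b}(x)=(a\#b)\,x^{-1}\,(a\#b).
$$

A Young diagram is a finite set $\lambda\subset\{1,2,\dots\}^2$ which, together with a cell $(k,l)$, contains the rectangle $k\times l:=\{1,\dots,k\}\times\{1,\dots,l\}$. Its row and column lengths are $\lambda_i$ and $\lambda'_j$. The cell $(i,j)$ lies on the diagonal number $j-i$. We call $(k,l)\in\lambda$ a \emph{border cell} if $(k+1,l+1)\notin\lambda$, and then say that $(k-r,l-r)$ has \emph{depth} $r$. For an array $t$ with entries in $\Omega$ set
$$
a_{ij}=t_{i-1,j}+t_{i,j-1},\qquad b_{ij}=\left(t_{i+1,j}^{-1}+t_{i,j+1}^{-1}\right)^{-1},
$$
with the exception $a_{11}=I$.

Given $w\in\Omega^\lambda$, start from the empty array and add the cells of $\lambda$ one at a time, keeping a Young diagram at every stage. The \emph{insertion} of $(i,j)$ creates one entry and updates the other entries of its diagonal:
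\begin{equation}\label{ins}
t_{ij}:=a_{ij}^{1/2}\,w_{ij}\,a_{ij}^{1/2},\qquad
t_{pq}:=R_{a_{pq},b_{pq}}(t_{pq})\quad\text{for }(p,q)=(i-r,j-r),\ 1\le r<\min(i,j).
\end{equation}
Denote the final array by $K_\lambda(w)$. For $d=1$ this is the description of geometric RSK by local moves, cf. \cite{OSZ,NZ}. Finally, for $t\in\Omega^\lambda$ and a border cell $(k,l)$, let
$$
\mathcal E(t)=\sum_{(i,j)\in\lambda}\tr\left(a_{ij}t_{ij}^{-1}\right),\qquad
D_{kl}(t)=\prod_{0\le r<\min(k,l)}|t_{k-r,l-r}|,
$$
and let $D_{kl}=1$ if $kl=0$.

\begin{theorem}\label{RSK}
The map $K_\lambda$ does not depend on the order of insertions, and it commutes with the exchange of the two indices. It is a homeomorphism of $\Omega^\lambda$ which preserves $\mu^{\otimes\lambda}$. Moreover, $t=K_\lambda(w)$ has the following properties.
\begin{enumerate}[{\rm(i)}]
\item For a border cell $(k,l)$, the diagonal ending at $(k,l)$ is the same in $t$ and in $K_{k\times l}(w)$, and
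$$
t_{kl}=Z_{kl},\qquad D_{kl}(t)=\prod_{i\le k,\;j\le l}|w_{ij}|.
$$
\item $\mathcal E(t)=\sum_{(i,j)\in\lambda}\tr w_{ij}^{-1}$.
\item Let $c_2,c_3,\ldots>0$. Replacing each $w_{ij}$ by $c_{i+j}w_{ij}$ multiplies each entry of $t$ by a positive number which does not depend on $w$.
\end{enumerate}
\end{theorem}

As a consequence we obtain \eqref{wm}, together with the joint law of the partition functions along the border of any diagram. For $\lambda=m\times n$, the diagonal $(t_{mn},t_{m-1,n-1},\dots)$ is called the \emph{shape} of $t$. The two \emph{patterns}, which play the role of the two tableaux of the classical RSK, are
$$
P=(t_{ij})_{j-i\le n-m}\qquad\text{and}\qquad Q=(t_{ij})_{j-i\ge n-m}.
$$

\begin{theorem}\label{direct}
Let $W_{ij}\sim\IW(\alpha_i+\beta_j,1)$, $(i,j)\in\lambda$, be independent. Then $K_\lambda(W)$ has the density
\begin{equation}\label{dens}
\prod_{(i,j)\in\lambda}\Gamma_d(\alpha_i+\beta_j)^{-1}\,
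\prod_i\left(\frac{D_{i,\lambda_i}}{D_{i-1,\lambda_i}}\right)^{-\alpha_i}
\prod_j\left(\frac{D_{\lambda'_j,j}}{D_{\lambda'_j,j-1}}\right)^{-\beta_j}e^{-\mathcal E},
\end{equation}
and its successive diagonals form a Markov chain. For $\lambda=n\times n$ the shape has the density \eqref{wm}.
\end{theorem}

In particular, $P$ and $Q$ are conditionally independent given the shape. This property is responsible for the product of two Whittaker functions in \eqref{wm}. Our second main result says that it determines the laws of the weights. To our knowledge it is new also for $d=1$.

\begin{theorem}\label{chara}
Fix $m,n\ge2$. Let $W_{ij}$, $(i,j)\in m\times n$, be independent, with strictly positive continuous densities on $\Omega$. The patterns $P$ and $Q$ of $K_{m\times n}(W)$ are conditionally independent given the shape if and only if
$$
W_{ij}\sim\IW(\alpha_i+\beta_j,\,c_{i+j})
$$
for some real $\alpha_i,\beta_j$ with $\alpha_i+\beta_j>\frac{d-1}2$ and some $c_2,\dots,c_{m+n}>0$.
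\end{theorem}

No differentiability and no invariance under rotations is assumed. The hypothesis on densities cannot simply be dropped. Indeed, let $W_{ij}$ take the two values $I$ and $p_{ij}I$, with distinct primes $p_{ij}$. By Theorem \ref{RSK}(i) the shape then determines $W$, so conditional independence holds trivially.

The correspondence also applies to symmetric arrays, that is, to the polymer in a half-space.

\begin{theorem}\label{sym}
Let $W_{ij}=W_{ji}\sim\IW(\alpha_i+\alpha_j,1)$, $1\le i<j\le n$, and $W_{ii}\sim\IW(\alpha_i+\zeta,\frac12)$, $1\le i\le n$, be independent. Then the shape of $K_{n\times n}(W)$, whose first coordinate is $Z_{nn}$, has a density proportional to
$$
\prod_{k=1}^n|x_k|^{(-1)^k\zeta}\;e^{-\frac12\tr x_n^{-1}}\,\Psi_\alpha(x).
$$
\end{theorem}

Theorems \ref{RSK} and \ref{direct} are proved in Section 2, Theorem \ref{chara} in Section 3, and Theorem \ref{sym} in the Appendix.

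\section{{\bf THE CORRESPONDENCE AND ITS PROPERTIES}}

\subsection{The local move}
The map $R=R_{a,b}$ is an involution of $\Omega$. It preserves $\mu$, being an inversion followed by a congruence. For $g=a\#b$ we have $g^{-1}ag^{-1}=b^{-1}$ and $gb^{-1}g=a$. Hence
\begin{equation}\label{move}
|R(x)|=\frac{|a||b|}{|x|},\qquad \tr\left(aR(x)^{-1}\right)=\tr\left(xb^{-1}\right),\qquad \tr\left(R(x)b^{-1}\right)=\tr\left(ax^{-1}\right).
\end{equation}
Moreover, $R_{\rho a,\sigma b}(\tau x)=\frac{\rho\sigma}{\tau}R_{a,b}(x)$ for $\rho,\sigma,\tau>0$. For fixed $a$ and $x$, the map $b\mapsto R_{a,b}(x)$ is a homeomorphism of $\Omega$, since both $b\mapsto a\#b$ and $g\mapsto gx^{-1}g$ are.

\subsection{Proof of Theorem \ref{RSK}}
An insertion changes a single diagonal, and the only other entries it reads lie on the two adjacent diagonals. Two distinct removable cells of a Young diagram lie on diagonals whose numbers differ by at least $2$. Their insertions therefore commute, and independence of the order follows by induction on the number of cells. The rules \eqref{ins} are symmetric in the two indices, so the same holds for $K_\lambda$.

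When the adjacent diagonals are fixed, \eqref{ins} applies a $\mu$-preserving homeomorphism of $\Omega$ separately to $w_{ij}$ and to each $t_{pq}$. These maps and their inverses depend continuously on the adjacent diagonals. By Fubini's theorem each insertion is a measure preserving homeomorphism, and so is $K_\lambda$.

\medskip
(i) Insert the rectangle $k\times l$ first. No later insertion touches the diagonal of $(k,l)$, which proves the first statement. When $(i,j)$ is inserted, its neighbours $(i-1,j)$ and $(i,j-1)$, if they exist, are border cells. Thus the border entries obey \eqref{pol}.

Put $N=\min(i,j)$. By \eqref{move}, the products of determinants along the diagonal of $(i,j)$, after and before its insertion, satisfy
$$
D_{ij}D_{i-1,j-1}=|w_{ij}|\;|a_{i-N+1,j-N+1}|\prod_{r=0}^{N-2}|a_{i-r,j-r}|\,|b_{i-r-1,j-r-1}|.
$$
The factor with index $r$ equals $|x+y|\,|x^{-1}+y^{-1}|^{-1}=|x||y|$, where $x=t_{i-r-1,j-r}$ and $y=t_{i-r,j-r-1}$. If $i=j$, these entries exhaust the two adjacent diagonals and $a_{i-N+1,j-N+1}=I$. If $i\ne j$, exactly one entry is left over, and it equals $a_{i-N+1,j-N+1}$. In both cases
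$$
D_{ij}D_{i-1,j-1}=|w_{ij}|\,D_{i-1,j}D_{i,j-1},
$$
and the formula for $D_{kl}$ follows by induction.

\medskip
(ii) No term of $\mathcal E$ involves two entries of the same diagonal. For a cell $(p,q)$ updated in \eqref{ins}, the terms involving $t_{pq}$ add up to $\tr(a_{pq}t_{pq}^{-1})+\tr(t_{pq}b_{pq}^{-1})$. By \eqref{move} the update preserves this sum. The new cell contributes $\tr(a_{ij}t_{ij}^{-1})=\tr w_{ij}^{-1}$.

\medskip
(iii) Let $C_1=1$ and $C_s=c_2\cdots c_s$. We claim that the entry of depth $r$ on the diagonal ending at $(k,l)$ is multiplied by $C_{k+l-r}/C_{r+1}$. Assume this before the insertion of $(i,j)$, and put $s=i+j$. The new entry is multiplied by $C_{s-1}c_s=C_s$. For $(p,q)=(i-r,j-r)$, the matrices $a_{pq}$, $b_{pq}$ and the old $t_{pq}$ are multiplied by
$$
C_{s-1-r}/C_{r+1},\qquad C_{s-r}/C_r,\qquad C_{s-1-r}/C_r,
$$
respectively. This includes $a_{11}=I$, for which $s=2r+2$. By homogeneity of $R$, the new $t_{pq}$ is multiplied by $C_{s-r}/C_{r+1}$, as claimed. \qed

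\subsection{Proof of Theorem \ref{direct}}
All cells appearing as indices of $D$ in \eqref{dens} are border cells or have a zero index. By Theorem \ref{RSK}(i), the two ratios in \eqref{dens} equal $\prod_j|w_{ij}|$ and $\prod_i|w_{ij}|$. By (ii), the expression \eqref{dens} evaluated at $K_\lambda(w)$ is thus the density of $W$ at $w$. Since $K_\lambda$ preserves the measure, \eqref{dens} is the density of $K_\lambda(W)$. It is a product of factors each involving at most two adjacent diagonals, whence the Markov property.

Let $\lambda=n\times n$ and write $x^k_j=t_{k-j+1,n-j+1}$ for the entries of $Q$. The powers with exponents $-\alpha_i$, together with the terms of $e^{-\mathcal E}$ linking two entries of $Q$, form the integrand of \eqref{whit}. In the same way $P$ gives the integrand of $\Psi_\beta$. The only remaining term of $\mathcal E$ is $\tr t_{11}^{-1}$. Integrating out the entries outside the shape yields \eqref{wm}. \qed

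\begin{remark}\label{irr}
For even $d$, no rational map can have the properties of Theorem \ref{RSK}. Indeed, for $\lambda=2\times2$, preservation of the measure and (i) force the Jacobian to be $\pm(|w_{11}|^2|w_{12}||w_{21}|)^{(d+1)/2}$, which is not a rational function.
\end{remark}

\begin{remark}\label{exch}
Let $\lambda=m\times n$ and $i<m$. Apply $R_{a_{pq},b_{pq}}$ to every entry of the diagonal ending at $(i,n)$, with $b_{in}:=t_{i+1,n}$. As above, this involution preserves the measure and $\mathcal E$, and it replaces $D_{in}$ by $D_{i-1,n}D_{i+1,n}/D_{in}$. So it exchanges $\alpha_i$ and $\alpha_{i+1}$ in \eqref{dens}. Conjugating by $K_\lambda$, we get an independence preserving involution of the weights. It exchanges these two parameters while fixing all $Z_{mj}$ and all $Z_{kn}$, $k\ne i$.
\end{remark}

\section{{\bf THE CHARACTERIZATION AND ITS PROOF}}

We first turn Theorem \ref{chara} into a linear problem. Write an array on $m\times n$ as $t=(L,x,U)$, where $x$ is the shape, $L=P\setminus x$ and $U=Q\setminus x$. Let $w=K_{m\times n}^{-1}(t)$ and $y_{ij}=w_{ij}^{-1}$. To a family of continuous functions $h_{ij}:\Omega\to\mathbb R$ we attach
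$$
\Phi(t)=\sum_{i,j}h_{ij}(y_{ij}).
$$
Call the family \emph{admissible} if, identically,
\begin{equation}\label{adm}
\Phi(L,x,U)+\Phi(L_0,x,U_0)=\Phi(L,x,U_0)+\Phi(L_0,x,U).
\end{equation}
Call it \emph{standard} if, for some real numbers $\alpha_i,\beta_j,c_s$,
\begin{equation}\label{std}
h_{ij}(y)=(\alpha_i+\beta_j)\log|y|-c_{i+j}\tr y+\mathrm{const}_{ij}.
\end{equation}

\begin{theorem}\label{linear}
For $m,n\ge2$, a family is admissible if and only if it is standard.
\end{theorem}

To deduce Theorem \ref{chara}, let $f_{ij}$ be the density of $W_{ij}$ and put $h_{ij}(y)=\log f_{ij}(y^{-1})$. By Theorem \ref{RSK}, $e^\Phi$ is the density of $K_{m\times n}(W)$. Conditional independence is equivalent to \eqref{adm} holding almost everywhere, and hence everywhere by continuity. It remains to recall that $|y|^\theta e^{-c\tr y}$ is $\mu$-integrable exactly when $c>0$ and $\theta>\frac{d-1}2$.

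\begin{proof}[Proof of Theorem \ref{linear}]
The argument has eight steps.

\subsection{Standard families are admissible}
Admissible families form a vector space. By Theorem \ref{RSK}(i), $\sum(\alpha_i+\beta_j)\log|y_{ij}|$ is a sum of functions of single diagonals of $t$. For positive $c_s$, parts (ii) and (iii) show that $\sum c_{i+j}\tr y_{ij}$ is the energy of an array obtained from $t$ by rescaling its entries by constants. It is therefore a sum of functions of pairs of adjacent diagonals. Both sums satisfy \eqref{adm}, and arbitrary real $c_s$ follow by linearity.

From now on $(h_{ij})$ is admissible. We may subtract a standard family from it whenever convenient.

\subsection{Four auxiliary equations}
Say that a function of two variables $(u,v)$ \emph{separates} if it has the form $F(u)+G(v)$. This is equivalent to a four-term identity like \eqref{adm}, so it is preserved by linear combinations and pointwise limits. In the following statements $h$ is continuous and $C$ is a symmetric matrix.

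\medskip
(A) \emph{If $h$ is defined on $\Omega$ or on $\mathbb R$, and $h(u+v)$ separates, then $h$ is affine.}

The four-term identity at $(u/2,u/2)$ and $(v/2,v/2)$ is Jensen's equation $h(u)+h(v)=2h(\frac{u+v}2)$.

\medskip
(B) \emph{If $h(\rho s)-h(s)$ is affine in $s\in\Omega$ for every $\rho>0$, then $h(s)=\tr(Cs)+h_0(s)$, where $h_0(\rho s)=h_0(s)+\kappa\log\rho$ for a constant $\kappa$.}

Write the difference as $\tr(C_\rho s)+e_\rho$. Then $C_{\rho\sigma}=\sigma C_\rho+C_\sigma$ and $e_{\rho\sigma}=e_\rho+e_\sigma$. Symmetry in $\rho,\sigma$ gives $C_\rho=(\rho-1)C$, and continuity gives $e_\rho=\kappa\log\rho$.

\medskip
(C) \emph{If $\tr(Cs^{1/2}ys^{1/2})$ is affine in $s\in\Omega$ for every $y\in\Omega$, then $C$ is a multiple of $I$.}

The map $s\mapsto s^{1/2}Cs^{1/2}$ is affine and homogeneous, hence linear. By continuity this extends to the closure of $\Omega$. Apply the map to $I=\sum e_ie_i^T$, where $(e_i)$ is an orthonormal basis. We get $C=\sum(e_i^TCe_i)e_ie_i^T$, so $C$ is diagonal in every orthonormal basis.

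\medskip
(D) \emph{If $h(s^{1/2}ys^{1/2})$ separates in $(s,y)\in\Omega^2$, then $h(y)=\theta\log|y|+\mathrm{const}$.}

This is known, see \cite{Kol15}, and we include a short proof. The matrices $g\in GL_d(\mathbb R)$ for which $\chi(g)=h(gyg^T)-h(y)$ does not depend on $y$ form a group, on which $\chi$ is a homomorphism. By assumption this group contains $\Omega$. The subgroup generated by $\Omega$ is normalized by $\Omega$ and by the orthogonal group, so it is normal in $GL_d(\mathbb R)$. For $d\ge2$ it is not central, and hence contains the perfect group $SL_d(\mathbb R)$, on which $\chi$ must vanish. Thus $h$ depends only on the determinant. On multiples of $I$ the assumption is the logarithmic Cauchy equation.

\subsection{Passing to a smaller rectangle}\label{desc}
Let $m\ge3$. We show that the restriction of the family to $(m-1)\times n$ is admissible. By symmetry the same then holds for deleting the last column when $n\ge3$.

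Write $U=(z,V)$, where $z$ is the diagonal ending at $(m-1,n)$. The image of the first $m-1$ rows of $w$ has the form $(L',z,V)$, with shape $z$. Let $\Phi'$ be the function attached to the restricted family. Inserting the last row $w_m$ from left to right leaves $z$ unchanged and neither reads nor changes $V$. Hence, for fixed $z$, the map $(L',w_m)\mapsto(L,x)$ is a bijection which does not depend on $V$. Fix $z,V,V_0$. Then
\begin{equation}\label{Delta}
\Phi'(L',z,V)-\Phi'(L',z,V_0)=\Phi(L,x,z,V)-\Phi(L,x,z,V_0)=:\Delta(x),
\end{equation}
where the right-hand side does not depend on $L$, by \eqref{adm}. We have to prove that $\Delta$ is constant.

Let $x_{(k)}=t_{m-k,n-k}$, $0\le k<\min(m,n)$. Fix $k$ and $L'$, and vary only the weight $w_{m,n-k}$ of the last row. We claim that, for $r=0,\dots,k$, on the diagonal ending at $(m,n-k+r)$:
\begin{itemize}
\item the entries of depth greater than $r$ do not move;
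\item the entry of depth $r$ is an open map of $w_{m,n-k}$.
\end{itemize}
For $r=0$ this is clear from \eqref{ins}. For $r\ge1$, the new entry of depth $j\ge1$ is $R_{a,b}$ applied to a fixed matrix. The only possibly moving ingredient of $a$ is the entry of depth $j$ on the preceding diagonal. The only possibly moving ingredient of $b$ is the entry of depth $j-1$ on that diagonal. For $j>r$ both are fixed, by induction. For $j=r$, the matrix $a$ is fixed and $b$ is an open map of $w_{m,n-k}$. Since $b\mapsto R_{a,b}(\cdot)$ is a homeomorphism, the claim follows.

Suppose that $\Delta$ does not depend on $x_{(0)},\dots,x_{(k-1)}$. Every value of $x$ arises from some $(L',w_m)$, and the left-hand side of \eqref{Delta} does not involve $w_m$. By the claim with $r=k$, the function $\Delta$ is locally constant in $x_{(k)}$. As $\Omega$ is connected, $\Delta$ does not depend on $x_{(k)}$. By induction on $k$, $\Delta$ is constant.

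\subsection{Identification of $h_{mn}$}\label{corner}
The entries $p=t_{m-1,n}$ and $q=t_{m,n-1}$ belong to $U$ and $L$, respectively. The entry $t_{mn}$ belongs to the shape and enters $\Phi$ only through
$$
y_{mn}=s^{1/2}t_{mn}^{-1}s^{1/2},\qquad s=p+q.
$$
Write $h=h_{mn}$, and compare the values $t_{mn}=y^{-1}$ and $t_{mn}=I$. By \eqref{adm} and (A), the function $h(s^{1/2}ys^{1/2})-h(s)$ is affine in $s$ for every $y$. Taking $y=\rho I$ we obtain the decomposition in (B). So
$$
\left[\tr(Cs^{1/2}ys^{1/2})-\tr(Cs)\right]+\left[h_0(s^{1/2}ys^{1/2})-h_0(s)\right]
$$
is affine in $s$. The brackets are homogeneous in $s$ of degrees $1$ and $0$. Therefore the first is linear and the second is constant in $s$. By (C) and (D),
\begin{equation}\label{form}
h_{mn}(y)=\theta\log|y|-c\tr y+\mathrm{const}.
\end{equation}

\subsection{The $2\times2$ equation and its restriction to rays}
In this step and the next two, $m=n=2$. By \eqref{form} we may assume that $h_{22}=0$. Put $a=t_{11}$, $u=t_{12}^{-1}$, $v=t_{21}^{-1}$ and $s=u+v$. Since $I\#s^{-1}=s^{-1/2}$, undoing the insertions gives $(y_{11},y_{12},y_{21})=(y,\xi,\eta)$, where
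\begin{equation}\label{coord}
y=s^{1/2}as^{1/2},\qquad \xi=y^{-1/2}uy^{-1/2},\qquad \eta=y^{-1/2}vy^{-1/2}.
\end{equation}
Admissibility means that, for every $a\in\Omega$, the function
$$
\Phi_a(u,v)=h_{11}(y)+h_{12}(\xi)+h_{21}(\eta)
$$
separates.

We have $\Phi_a(\rho u,\rho v)-\Phi_a(u,v)=h_{11}(\rho y)-h_{11}(y)$. By (A) this is affine in $s$. For $a=I$ we can apply (B) to $h_{11}$. Letting $a$ vary, we see from (C) that the resulting matrix $C$ is a multiple of $I$. After subtracting a standard family in which only $c_2$ may be non-zero, we have
$$
h_{11}(\rho y)=h_{11}(y)+\kappa\log\rho.
$$

Fix $z\in\Omega$, and put $\varphi(\sigma)=h_{12}(\sigma z)$ and $\psi(\tau)=h_{21}(\tau z)$. Take $a=(\rho z)^{-1}$, $u=\sigma I$, $v=\tau I$. We find that
$$
\kappa\log\left(1+\tfrac\sigma\tau\right)+\varphi\left(\tfrac{\rho\sigma}{\sigma+\tau}\right)+\psi\left(\tfrac{\rho\tau}{\sigma+\tau}\right)
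$$
separates in $(\sigma,\tau)$. It is a function of $\log\sigma-\log\tau$, so by (A) it is affine in this variable. The coefficients are continuous in $\rho$. Setting $\rho=\sigma+\tau$ we get
$$
\varphi(\sigma)+\psi(\tau)=A(\sigma+\tau)\log\tfrac\sigma\tau+\kappa\log\tau+B(\sigma+\tau)
$$
with continuous $A$ and $B$.

Divide by $\log\sigma$ and let $\sigma\to0$. This gives $A(\tau)=\lim\varphi(\sigma)/\log\sigma$, so $A$ is constant. Then $B(\sigma+\tau)$ separates, and $B$ is affine. Displaying the dependence on $z$, we have shown that
\begin{equation}\label{rays}
\begin{aligned}
h_{12}(\sigma z)&=A(z)\log\sigma-\sigma\,\ell(z)+M(z),\\
h_{21}(\sigma z)&=(\kappa-A(z))\log\sigma-\sigma\,\ell(z)+N(z).
\end{aligned}
\end{equation}
The functions $1,\sigma,\log\sigma$ are linearly independent on $\{1,2,4\}$. Hence $A,\ell,M,N$ are continuous on $\Omega$. Replacing $z$ by $\rho z$ shows that $A(\rho z)=A(z)$ and $\ell(\rho z)=\rho\ell(z)$.

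\subsection{Identification of $A$, $M$ and $N$}
Take $a=I$, replace $u$ by $\varepsilon u$, and let $\varepsilon\to0$. In \eqref{coord} we then have $y\to v$, $\eta\to I$ and $\xi=\varepsilon z_\varepsilon$, where $z_\varepsilon\to v^{-1/2}uv^{-1/2}$. By \eqref{rays},
$$
\Phi_I(\varepsilon u,v)=A(z_\varepsilon)\log\varepsilon+M(v^{-1/2}uv^{-1/2})+h_{11}(v)+h_{21}(I)+o(1).
$$
Dividing by $\log\varepsilon$ we see that $A(v^{-1/2}uv^{-1/2})$ separates. By (D) and scale invariance, $A$ is constant. Subtracting $A\log\varepsilon$ and passing to the limit, we see next that $M(v^{-1/2}uv^{-1/2})$ separates. Hence $M(z)=\theta\log|z|+\mathrm{const}$. By symmetry, $N(z)=\theta'\log|z|+\mathrm{const}$. Comparison with \eqref{rays} gives $A=d\theta$ and $\kappa-A=d\theta'$.

Subtract the standard family with $\alpha=(\theta,0)$, $\beta=(\theta',0)$, all $c_s=0$, and suitable constants. We are left with
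$$
h_{12}=h_{21}=-\ell,\qquad h_{22}=0,\qquad h_{11}(\rho y)=h_{11}(y).
$$

\subsection{Identification of $\ell$ and $h_{11}$}
Fix $a$, and with $y=s^{1/2}as^{1/2}$ define
$$
f(s)=h_{11}(y)-\ell(y^{-1/2}sy^{-1/2}).
$$
We have $f(\varepsilon s)=f(s)$ and $\Phi_a(\varepsilon u,\varepsilon v)=\Phi_a(u,v)$. Moreover, $\Phi_a(u,\varepsilon v)\to f(u)$ and $\Phi_a(\varepsilon u,v)\to f(v)$ as $\varepsilon\to0$. The identity
$$
\Phi_a(u,v)+\Phi_a(\varepsilon u,\varepsilon v)=\Phi_a(u,\varepsilon v)+\Phi_a(\varepsilon u,v)
$$
therefore yields $2\Phi_a(u,v)=f(u)+f(v)$. Replacing $v$ by $\varepsilon v$ once more, we get $f(u)=f(v)$ in the limit. Thus $f$ and $\Phi_a$ are equal to one and the same constant.

The equality $\Phi_a(u,v)=f(u+v)$ reads $\ell(\xi)+\ell(\eta)=\ell(\xi+\eta)$. Since $K_{2\times2}$ is a bijection, every pair $(\xi,\eta)\in\Omega^2$ occurs. Hence $\ell(z)=\tr(Cz)$ for a symmetric $C$. For $a=I$ we have $f(s)=h_{11}(s)-\ell(I)$, so $h_{11}$ is constant. Now $f(s)=f(I)$ becomes
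$$
\tr\left(Cy^{-1/2}sy^{-1/2}\right)=\tr\left(Ca^{-1}\right)=\tr\left(Cs^{1/2}y^{-1}s^{1/2}\right).
$$
As $a$ is arbitrary, this holds for all $s,y\in\Omega$. The left-hand side is linear in $s$, so $C$ is a multiple of $I$, by (C). This proves the theorem for $m=n=2$.

\subsection{General rectangles}
We use induction on $m+n$. By Subsection \ref{desc}, the family is standard on every smaller rectangle with both sides at least $2$.

\medskip
Let first $m=2$ and $n\ge3$; the case $n=2$ is symmetric. Extend the standard family on $2\times(n-1)$ by choosing $\beta_n$ and $c_{n+2}$ so as to match \eqref{form}. After subtracting it, only $h_{1n}$ may be non-zero. Put
$$
t_{1,n-2}=I,\qquad t_{1,n-1}=a,\qquad t_{1n}=u^{-1},\qquad t_{2,n-1}=v^{-1},
$$
and fix the other entries. Undoing the insertion of $(2,n)$ gives $Z_{1,n-1}=y^{-1}$, in the notation \eqref{coord}. Hence $y_{1n}=\xi$, and $h_{1n}(\xi)$ separates for every $a$. So the $2\times2$ family with $h_{1n}$ in position $(1,2)$ and zeros elsewhere is admissible. It is therefore standard, which forces $h_{1n}$ to be constant.

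\medskip
Let now $m,n\ge3$. By the induction hypothesis and \eqref{form}, every $h_{ij}$ has the form $\theta_{ij}\log|y|-c_{ij}\tr y+\mathrm{const}$. The relations
$$
\theta_{ij}+\theta_{i+1,j+1}=\theta_{i+1,j}+\theta_{i,j+1},\qquad c_{i+1,j}=c_{i,j+1}
$$
hold for all $i<m$, $j<n$, except possibly $(i,j)=(m-1,n-1)$. After subtracting a standard family, only $h_{mn}(y)=\delta\log|y|$ and $h_{m-1,n}(y)=\gamma\tr y$ remain.

Take $t_{m-1,n}=pI$ and $t_{m,n-1}=qI$ with $p,q>0$, and let all other entries equal $I$. Then $Z_{m-2,n}=I$, and undoing the last insertion gives $Z_{m-1,n-1}=\frac{2pq}{p+q}I$. Consequently
$$
\frac1d\,\Phi=\delta\log(p+q)+\gamma\left(\frac1p+\frac{2q}{p+q}\right).
$$
This function separates, so its mixed derivative $-\frac{\delta}{(p+q)^2}+\frac{2\gamma(q-p)}{(p+q)^3}$ vanishes identically. Thus $\delta=\gamma=0$, and the family is standard.
\end{proof}

\section{{\bf BIBLIOGRAPHICAL COMMENTS AND OPEN PROBLEMS}}

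The description of RSK by moves along diagonals, for arbitrary Young diagrams, is taken from the piecewise linear setting of Pak, \cite{Pak}, and Hopkins, \cite{Hop}. For $d=1$, preservation of volume, the energy identity and the laws in Theorems \ref{direct} and \ref{sym} are due to \cite{COSZ,OSZ} for rectangular and symmetric arrays, and to Nguyen and Zygouras, \cite{NZ}, for general diagrams. Section 2 follows their scheme, with $R_{a,b}$ replacing the scalar move.

For $d\ge2$, the closest earlier work is \cite{OC,ABO}, where the functions \eqref{whit} and the measure \eqref{wm} originate. Stationary versions of the polymer \eqref{pol} were constructed by Barraquand and Ouyang, \cite{BO}. After integration in $x$, the identities \eqref{move} give the classical symmetry of the $K$-Bessel function of matrix argument, see \cite{Herz}. What Theorem \ref{RSK} adds to such integral identities is a bijection, valid for every value of the weights.

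Gamma-type weights have been characterized by other solvability properties: product stationary measures of polymers in \cite{CN}, and independence under domino shuffling in \cite{DV}. Both results concern scalar weights and unconditional independence. In Section 3 we solve a matrix equation along rays and then separate terms by homogeneity. This technique comes from \cite{GMW,Kol17}. It is used, together with the modification of an unknown solution by a known one, by Letac, Piccioni and Weso{\l}owski, \cite{LPW}.

\medskip
The following questions are not settled here.
\begin{enumerate}
\item For $d=1$, the product of the first $k$ coordinates of the shape is a sum over $k$ non-intersecting paths. For $d\ge2$, Theorem \ref{RSK} interprets only the first coordinate and the product of all the determinants. Is there a pathwise interpretation of the intermediate coordinates?
\item We do not claim that the involutions of Remark \ref{exch} satisfy the braid relations for $d\ge2$. Can involutions with the same properties be chosen so that they do?
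\item Does Theorem \ref{chara} hold for arbitrary absolutely continuous laws?
\end{enumerate}

\appendix
\section{{\bf Proof of Theorem \ref{sym}}}

Let $w_{ij}=w_{ji}$. Build the square through symmetric diagrams, adding at each stage either one cell $(i,i)$ or a pair $(i,j),(j,i)$. The two insertions of a pair commute and are mirror images of each other, so the array stays symmetric. On the half-array $\{i\le j\}$, each stage changes one diagonal by $\mu$-preserving homeomorphisms determined by the other diagonals. Hence $(w_{ij})_{i\le j}\mapsto(t_{ij})_{i\le j}$ is a bijection which preserves $\mu^{\otimes n(n+1)/2}$.

Next we show that the shape $x$ satisfies
\begin{equation}\label{alt}
A_n:=\prod_{k=1}^n|x_k|^{(-1)^{k-1}}=4^{d\lfloor n/2\rfloor}\prod_{i=1}^n|w_{ii}|.
\end{equation}
This is clear for $n=1$, so let $n\ge2$. Before the insertion of $(n,n)$, the main diagonal is the shape $x'$ of the $(n-1)\times(n-1)$ square. Put $z_k=t_{n-k,n-k+1}$, $1\le k<n$. By symmetry of the array, \eqref{ins} and \eqref{move} give
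$$
|x_1|=2^d|w_{nn}||z_1|,\qquad |x_k|=\frac{|z_k||z_{k-1}|}{|x'_{k-1}|}\quad(1<k<n),\qquad |x_n|=\frac{2^{-d}|z_{n-1}|}{|x'_{n-1}|}.
$$
The factors $|z_k|$ cancel in the alternating product. Thus $A_n=2^{d(1+(-1)^n)}|w_{nn}|A_{n-1}$, which proves \eqref{alt}.

The density of $(W_{ij})_{i\le j}$ is proportional to
$$
\prod_{i=1}^n|w_{ii}|^{-\zeta}\;\prod_{i=1}^n\Big(\prod_{j=1}^n|w_{ij}|\Big)^{-\alpha_i}\exp\Big(-\tfrac12\sum_{i,j=1}^n\tr w_{ij}^{-1}\Big).
$$
By \eqref{alt} and Theorem \ref{RSK}, the density of the output half-array is therefore proportional to
$$
A_n^{-\zeta}\prod_{i=1}^n(D_{in}/D_{i-1,n})^{-\alpha_i}\,e^{-\mathcal E/2}.
$$
For a symmetric array, $\mathcal E/2$ is the sum of $\frac12\tr x_n^{-1}$ and of the terms linking two entries of $Q$. Integrating over $(t_{ij})_{i<j}$ produces $\Psi_\alpha(x)$, as in the proof of Theorem \ref{direct}, and the result follows. \qed

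\end{document}
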